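\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.02in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Global regularity for 1D compressible Navier--Stokes equations with energy-supercritical singular pressure and arbitrarily large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a one-dimensional viscous fluid whose pressure diverges like $z^{-\gamma}$ as the free volume $z$ tends to zero, while its viscosity stays bounded. Examples are the isentropic van der Waals gas, the viscous $p$-system and the Kelvin--Voigt bar. Kanel's argument excludes total compression when $\gamma\ge3$. For $\gamma<3$, the energy and the Bresch--Desjardins entropy are both supercritical. We prove that strong solutions with arbitrarily large data exist globally and never reach total compression for every $\gamma\ge7/5$. This range includes monatomic and diatomic gases, and the pressure need not be monotone. The proof rests on two new Lyapunov functionals, of degrees four and six, obtained by dividing a polynomial entropy of the Euler equations between the physical and the effective velocity. For a power-law pressure, their monotonicity holds for every viscosity law. They also give global regularity for polytropic gases with viscosity $\rho^\alpha$, in a range of negative $\alpha$ three to five times as wide as the one reached by the energy method.
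\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main theorem}\label{sec:intro}

This paper asks whether a viscous fluid can be totally compressed in finite time when only the pressure becomes singular under compression. In the mass coordinate $x$, the equations are
\begin{equation}\label{eq:system}
\begin{cases}
z_t=u_x,\\
u_t+p(z)_x=(\mu(z)u_x)_x,
\end{cases}
\qquad (z,u)|_{t=0}=(z_0,u_0),
\end{equation}
on $\Omega=\R$ or $\Omega=\T=\R/\mathbb Z$. Here $u$ is the velocity and $z>0$ is the free volume, that is, the specific volume minus its smallest admissible value. The coefficient $\mu$ is the viscosity divided by the specific volume. On $\R$, the solution tends at infinity to a state $(\bar z,0)$ with $\bar z>0$. On $\T$, we put $\bar z=\int_\T z_0\dd x$ and normalize $\int_\T u_0\dd x=0$.

The main example is the isentropic van der Waals gas with constant viscosity $\nu>0$ and covolume $b>0$:
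\begin{equation}\label{eq:vdw}
p(z)=\frac{K}{z^\gamma}-\frac{K'}{(z+b)^2},\qquad
\mu(z)=\frac{\nu}{z+b},\qquad K>0,\quad K'\ge0.
\end{equation}
Its density is $\rho=1/(z+b)$, so $z=0$ is close packing. For constant $\mu$, \eqref{eq:system} is the viscous $p$-system. With $(z,u)=(y_x,y_t)$, it is also the Kelvin--Voigt equation $y_{tt}=(-p(y_x)+\mu y_{xt})_x$.

The large-data theory goes back to Kanel' \cite{Kanel}. He combined the energy with an $L^2$ estimate for $\mu(z)z_x$, which is the one-dimensional case of the entropy later found by Bresch--Desjardins \cite{BD}. For viscosities that degenerate at vacuum, global strong solutions were obtained by Mellet--Vasseur \cite{MV}, Haspot \cite{Haspot}, Constantin--Drivas--Nguyen--Pasqualotto \cite{CDNP} and Burtea--Haspot \cite{BH}. The difficulty in those works is the upper bound for $z$. Their viscosity laws satisfy $\int_0^1\mu\dd z=\infty$, so viscosity itself resists total compression.

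In viscoelasticity, Greenberg--MacCamy--Mizel \cite{GMM}, Dafermos \cite{Dafermos} and Pego \cite{Pego} developed global theories for stresses defined at every strain. Antman--Seidman \cite{AS} allowed singular stresses, and excluded total compression by requiring the viscous response to become singular too.

If $\mu$ has a finite positive limit at $z=0$ and $p\sim Kz^{-\gamma}$, Kanel's argument requires $\gamma\ge3$. Pressures of this kind are used to model congestion; see Bresch--Perrin--Zatorska \cite{BPZ} and Dalibard--Perrin \cite{DP}. The note \cite{BPZ} is the closest earlier work on the case of constant viscosity. It states global existence of regular solutions, as we recall it for every exponent $\gamma>1$, starting from the energy, the Bresch--Desjardins entropy and a time-integrated pressure bound. We do not see how to obtain a pointwise lower bound for $z$ from these quantities when $\gamma<3$, and we do not use that statement.

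There are two obstacles in this range. The first is scaling. For $\mu=1$ and $p=z^{-\gamma}$, the equations on $\R$ are invariant under
\[
(z,u)\longmapsto
\bigl(\varepsilon z,\ \varepsilon^{-\frac{\gamma-1}{2}}u\bigr)
\bigl(\varepsilon^{-\gamma-1}t,\ \varepsilon^{-\frac{\gamma+1}{2}}x\bigr).
\]
Over corresponding intervals, this multiplies
$\int(|u|^k+|z_x|^k+z^{-k(\gamma-1)/2})\dd x$ by
$\varepsilon^{(\gamma+1-k(\gamma-1))/2}$, and $\int\|p\|_\infty\dd t$ by $\varepsilon$.
The energy and the Bresch--Desjardins entropy correspond to $k=2$. Thus all three classical quantities are supercritical for $\gamma<3$. For instance, $z=|x|^\sigma$ with $\frac12<\sigma<\frac1{\gamma-1}$ vanishes at a point, yet has locally finite energy and entropy. One needs a moment of order
\[
k\ge\frac{\gamma+1}{\gamma-1},
\]
which means $k=4$ for $\gamma=\frac53$ and $k=6$ for $\gamma=\frac75$.

The second obstacle is the form of the viscosity. The inviscid equations have convex entropies of every order, described by Lions--Perthame--Tadmor \cite{LPT}. Physical viscosity does not dissipate them, because it produces a term $u_xz_x$ without a sign. Chen--Perepelitsa \cite{CP} controlled this term for entropies of at most quadratic growth, using the two classical dissipations. For higher entropies its coefficient is unbounded, and that argument is not available.

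We work with the effective velocity
\begin{equation}\label{eq:v}
v=u-\mu(z)z_x.
\end{equation}
Throughout, $p,\mu\in C^\infty(0,\infty)$ and $\mu>0$. We assume that, for some $\gamma>1$ and $K>0$,
\begin{gather}
\lim_{z\downarrow0}z^{\gamma+1}p'(z)=-\gamma K,\label{eq:H1}\\
\inf_{z\ge1}z\mu(z)>0,\qquad \sup_{z\ge1}\frac{|p'(z)|}{\mu(z)}<\infty.\label{eq:H2}
\end{gather}
The moment exponent is
\begin{equation}\label{eq:k}
k=6\quad\text{if }1<\gamma<\tfrac53,\qquad
k=4\quad\text{if }\gamma\ge\tfrac53.
\end{equation}
Norms and $x$-integrals are over $\Omega$.

\begin{definition}[Strong solution class]
The class $\mathcal X_T$ consists of the solutions of \eqref{eq:system} on $[0,T]$ such that $\inf z>0$ and
\[
(z-\bar z,u)\in C([0,T];H^1),\qquad z_x\in C([0,T];L^k),\qquad
u_t,u_{xx}\in L^2(0,T;L^2).
\]
\end{definition}

\begin{theorem}[Global strong solutions]\label{thm:main}
Assume \eqref{eq:H1}--\eqref{eq:k} and
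\begin{equation}\label{eq:H3}
\int_0^1\mu(z)\,z^{-\frac{(k-1)(\gamma-1)}{2}}\dd z=\infty.
\end{equation}
Let
\begin{equation}\label{eq:data}
(z_0-\bar z,u_0)\in H^1,\qquad z_{0x}\in L^k,\qquad \inf z_0>0.
\end{equation}
Then \eqref{eq:system} has a unique global solution belonging to $\mathcal X_T$ for every $T<\infty$, and
\begin{equation}\label{eq:bounds}
C_T^{-1}\le z\le C_T\quad\text{on }[0,T]\times\Omega.
\end{equation}
If $p=Kz^{-\gamma}$, then $C_T$ can be chosen independent of $T$, and
$\|(z-\bar z,u)(t)\|_\infty\to0$ as $t\to\infty$.
\end{theorem}

Kanel's argument requires \eqref{eq:H3} with $k=2$. The gain for the standard models is as follows.

\begin{corollary}\label{cor:models}
All data \eqref{eq:data} generate global strong solutions satisfying \eqref{eq:bounds} in each of these cases:
\begin{enumerate}
\item[(a)] the van der Waals gas \eqref{eq:vdw} with $\gamma\ge\frac75$;
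\item[(b)] constant $\mu$, with $p'$ bounded on $[1,\infty)$ and satisfying \eqref{eq:H1} for some $\gamma\ge\frac75$;
\item[(c)] the polytropic gas $p=Kz^{-\gamma}$, $\gamma>1$, with viscosity $\rho^\alpha$, that is, $\mu=z^{-\alpha-1}$, where
$-\frac{k-1}{2}(\gamma-1)\le\alpha\le0$.
\end{enumerate}
\end{corollary}

\begin{remark}
The energy method gives $\gamma\ge3$ in (a) and (b), and $\alpha\ge-\frac12(\gamma-1)$ in (c). The theorem does not decide whether total compression can occur for bounded $\mu$ and $\gamma<\frac75$. In particular, it does not cover the isothermal van der Waals gas.
\end{remark}

The proof proceeds as follows. We split a polynomial entropy as $\eta=A+B$ and evaluate the two parts at different velocities:
\[
\int\bigl(A(z,u)+B(z,v)\bigr)\dd x.
\]
In degree two, this is the one-dimensional $\kappa$-entropy of Bresch--Desjardins--Zatorska \cite{BDZ}. In every degree, its dissipation is $\mu$ times a quadratic form in $(u_x,z_x)$ whose coefficients depend only on $(z,u,v)$ and on the pressure law. The task is to choose the splitting so that this form is nonnegative for all $u$ and $v$, however far apart. In degree four, the equal splitting works. In degree six it fails for large $|v|$, and we use a nonpolynomial $B$ instead.

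The resulting moments of $u$ and $v$ give a pointwise bound for $z$ through \eqref{eq:v}. This last step is Kanel's argument with a higher exponent. Higher moments of both velocities were used in the same way to bound the density of radial flows by Huang--Meng--Zhang \cite{HMZ} and Huang--Li \cite{HL}. There the pressure terms are absorbed using subcritical energy bounds. Here they must be cancelled.

Section~\ref{sec:prelim} contains the local theory and constructs the entropies. Section~\ref{sec:identity} derives the two-velocity identity, and Section~\ref{sec:positive} proves that its dissipation has a sign. Section~\ref{sec:volume} bounds the free volume. Section~\ref{sec:completion} completes the proof.

\section{Preliminaries}\label{sec:prelim}

Both $(\mu z_x)_t$ and $(\mu u_x)_x$ equal $G(z)_{xt}$, where $G'=\mu$. Hence
\begin{equation}\label{eq:vt}
v_t=-p'(z)z_x=-\frac{p'(z)}{\mu(z)}(u-v).
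\end{equation}
The local theory is standard. We recall the argument to identify the norms that govern continuation.

\begin{proposition}[Local existence]\label{prop:local}
The data \eqref{eq:data} generate a unique solution in $\mathcal X_{t_*}$. The time $t_*>0$ depends only on $p,\mu,\bar z$ and on upper bounds for $\|(z_0-\bar z,u_0)\|_{H^1}$ and $\|1/z_0\|_\infty$. Moreover, $v\in C^1([0,t_*];L^2\cap L^k)$.
\end{proposition}

\begin{proof}
Suppose first that $z$ is given, takes values in a compact subset of $(0,\infty)$, and satisfies $\|z_x\|_2\le C$. Test the linear equation $u_t-(\mu(z)u_x)_x=-p(z)_x$ by $-u_{xx}$. The terms containing $z_x$ are at most
$C\|z_x\|_2(1+\|u_x\|_\infty)\|u_{xx}\|_2$. Since $\|u_x\|_\infty^2\le2\|u_x\|_2\|u_{xx}\|_2$, Young's inequality gives
\begin{equation}\label{eq:H1est}
\frac{\dd}{\dd t}\|u_x\|_2^2+\frac1C\|u_{xx}\|_2^2
\le C\bigl(\|u_x\|_2^2+\|z_x\|_2^2\bigr).
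\end{equation}
Together with the $L^2$ estimate, this bounds $u$ in $L^\infty H^1\cap L^2H^2$ by a constant $N$ on any interval $[0,t_*]$ with $t_*\le1$.

For $w$ in the ball of radius $N$ of that space, set $z=z_0+\int_0^tw_x\dd\tau$. Then $\|z-z_0\|_{H^1}\le N\sqrt{t_*}$, so the map $w\mapsto u$ preserves the ball when $t_*$ is small. Differences of two iterates satisfy
\[
\sup_t\|\delta u\|_2^2+\int_0^{t_*}\|\delta u_x\|_2^2\dd t
\le C\int_0^{t_*}(1+\|u_x\|_\infty^2)\|\delta z\|_2^2\dd t
\le C_Nt_*\int_0^{t_*}\|\delta w_x\|_2^2\dd t.
\]
The ball is closed in this weaker norm. Contraction gives existence, and the same estimate gives uniqueness.

Finally, \eqref{eq:vt} is a linear ordinary differential equation for $v$. Its coefficient belongs to $C([0,t_*];L^\infty)$, its source to $C([0,t_*];L^2\cap L^k)$, and its initial value to $L^2\cap L^k$. This proves the assertions about $v$ and $z_x=(u-v)/\mu$.
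\end{proof}

Since $p$ need not be monotone, we build the entropies from a reference sound speed. Fix a small $\delta>0$. By \eqref{eq:H1}, a cutoff near zero gives a smooth function $c>0$ on $(0,\infty)$ such that
\[
c^2=-p'\ \text{ near }0,\qquad
c^2=\gamma Kz^{-\gamma-1}\ \text{ for }z\ge1,\qquad
\left|\frac{c^2}{\gamma Kz^{-\gamma-1}}-1\right|\le\delta.
\]
By \eqref{eq:H2}, the remainder
\begin{equation}\label{eq:R}
R(z)=\frac{p'(z)+c(z)^2}{\mu(z)}
\end{equation}
is bounded on $(0,\infty)$. If $p=Kz^{-\gamma}$, we take $c^2=-p'$, so that $R=0$.

Define $m_0=1$ and
\begin{equation}\label{eq:m}
m_j(z)=j(j-1)\int_z^\infty(y-z)c(y)^2m_{j-2}(y)\dd y,\qquad j=2,4,6.
\end{equation}
The integrals converge because $\gamma>1$. We have $m_j>0$, $m_j'<0$ and $m_j''=j(j-1)c^2m_{j-2}$. Write
\[
s=m_2,\qquad
\theta=\left(\frac{5s'^2}{4c^2s}\right)^{1/2},\qquad
\lambda=\frac{m_4'}{ss'}.
\]

\begin{lemma}[Entropy coefficients]\label{lem:coeff}
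If $\delta$ is small enough in terms of $\gamma$, then for all $z>0$,
\begin{equation}\label{eq:coeff4}
C^{-1}\le z^{\frac{j(\gamma-1)}2}m_j(z)\le C,\qquad s'^2\le4c^2s.
\end{equation}
If $\gamma<\frac53$, then also
\begin{equation}\label{eq:coeff6}
\theta\le1,\qquad \lambda\ge\frac12,\qquad
\theta\lambda\le\frac{13}3,\qquad \frac{5m_4}{s^2}\ge\frac{32}3.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $c^2=\gamma Kz^{-\gamma-1}$, and put $\kappa=1-1/\gamma$. Each $m_j$ is a positive multiple of $z^{-j(\gamma-1)/2}$, and
\[
s=\frac{2K}{\gamma-1}z^{1-\gamma},\qquad s'^2=2\kappa c^2s,\qquad
(s^2)''=4(1+\kappa)c^2s.
\]
Thus $m_4=3s^2/(1+\kappa)$, and
\[
\theta^2=\frac{5\kappa}2,\qquad
\lambda=\frac6{1+\kappa},\qquad
\frac{5m_4}{s^2}=\frac{15}{1+\kappa}.
\]
Always $2\kappa<2$. If $\gamma<\frac53$, then $\kappa<\frac25$. Since $\sqrt\kappa/(1+\kappa)$ increases on $(0,1)$, we obtain
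\[
\theta<1,\qquad \lambda>\frac{30}7,\qquad
\theta\lambda<\frac{30}7<\frac{13}3,\qquad
\frac{5m_4}{s^2}>\frac{75}7>\frac{32}3.
\]
In general, \eqref{eq:m} and its derivative show that $m_j$ and $|m_j'|$ lie between $(1-\delta)^{j/2}$ and $(1+\delta)^{j/2}$ times their power-law values. The strict inequalities therefore persist, uniformly in $z$, for small $\delta$.
\end{proof}

Fix such a $\delta$, and introduce the relative potentials
\[
E_j(z)=m_j(z)-m_j(\bar z)-m_j'(\bar z)(z-\bar z).
\]
They are strictly convex and vanish only at $\bar z$. By \eqref{eq:coeff4},
\begin{equation}\label{eq:E}
E_j\ge C^{-1}z^{-\frac{j(\gamma-1)}2}\ \text{ for small }z,\qquad
E_j\ge C^{-1}z\ \text{ for large }z,\qquad
s^{j/2}\le C(1+E_j).
\end{equation}
The entropies that we use are
\begin{equation}\label{eq:eta}
\begin{aligned}
\eta_2&=u^2+E_2,\\
\eta_4&=u^4+6su^2+E_4,\\
\eta_6&=u^6+15su^4+15m_4u^2+E_6.
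\end{aligned}
\end{equation}
The relations for $m_j''$ give $\eta_{zz}=c^2\eta_{uu}$ in each case. Hence each $\eta_j$ has a smooth flux $q$ satisfying
\begin{equation}\label{eq:q}
q_z=-c^2\eta_u,\qquad q_u=-\eta_z.
\end{equation}

\section{A two-velocity entropy identity}\label{sec:identity}

We now divide each entropy between the two velocities. Set
\begin{equation}\label{eq:B}
B_2=\frac12v^2,\qquad
B_4=\frac12v^4+3sv^2,\qquad
B_6=\frac45v^6+\frac{40}3s^{3/2}|v|^3,
\end{equation}
and $A_j(z,u)=\eta_j(z,u)-B_j(z,u)$. These functions are of class $C^2$. Define
\[
\mathcal L_j(t)=\int\bigl(A_j(z,u)+B_j(z,v)\bigr)\dd x.
\]
For a function $f(z,w)$, we denote its average between the two velocities by
\[
\av f=\int_0^1f\bigl(z,u+\tau(v-u)\bigr)\dd\tau.
\]

\begin{lemma}[Entropy balance]\label{lem:identity}
Let $(z,u)\in\mathcal X_T$, and let $j\in\{2,4,6\}$ with $j\le k$. Then $\mathcal L_j$ is absolutely continuous. With $A=A_j(z,u)$ and $B=B_j$,
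\begin{equation}\label{eq:identity}
\mathcal L_j'+\int\mu\,\mathcal Q_j\dd x
=-\int R\,(u-v)\bigl(A_u+B_v(z,v)\bigr)\dd x,
\end{equation}
where
\begin{equation}\label{eq:Q}
\mathcal Q_j=A_{uu}u_x^2+\bigl(A_{uz}+\av{B_{vz}}\bigr)u_xz_x+c^2\av{B_{vv}}z_x^2.
\end{equation}
\end{lemma}

\begin{proof}
The functions $z,1/z,u$ are bounded. In addition,
\[
z_t\in L^2(0,T;L^2\cap L^\infty),\qquad u_t\in L^2(0,T;L^2),\qquad
v\in C^1([0,T];L^2\cap L^k).
\]
Since $A$ and $B$ vanish to second order at $(\bar z,0)$, these properties justify differentiation under the integral. By \eqref{eq:vt} and \eqref{eq:R},
\[
v_t=c^2z_x-R(u-v),\qquad u_t=v_t+(\mu u_x)_x.
\]
Let $I$ be the right-hand side of \eqref{eq:identity}. Integrating the viscous term by parts against $A_u\in H^1$ gives
\[
\mathcal L_j'=I+\int\Bigl[\bigl(A_z+B_z(z,v)\bigr)u_x
+c^2\bigl(A_u+B_v(z,v)\bigr)z_x
-\mu u_x(A_{uu}u_x+A_{uz}z_x)\Bigr]\dd x.
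\]
By \eqref{eq:q} and $\eta=A+B$,
\[
0=-\int q(z,u)_x\dd x
=\int\Bigl[\bigl(A_z+B_z(z,u)\bigr)u_x+c^2\bigl(A_u+B_v(z,u)\bigr)z_x\Bigr]\dd x.
\]
Subtract this identity. The terms with $A_z$ and $A_u$ in the bracket cancel. Since $v-u=-\mu z_x$, the remaining differences are
\[
B_z(z,v)-B_z(z,u)=-\mu\av{B_{vz}}z_x,\qquad
B_v(z,v)-B_v(z,u)=-\mu\av{B_{vv}}z_x.
\]
This proves \eqref{eq:identity}.
\end{proof}

The form $\mathcal Q_j$ is nonnegative if its diagonal coefficients are nonnegative and
\begin{equation}\label{eq:disc}
\bigl(A_{uz}+\av{B_{vz}}\bigr)^2\le4c^2A_{uu}\av{B_{vv}}.
\end{equation}
The viscosity does not appear in this condition. We verify it in the next section.

\section{Positivity of the quartic and sextic dissipations}\label{sec:positive}

In degree two, $\mathcal Q_2=u_x^2+c^2z_x^2$. Degree four needs only the Cauchy--Schwarz inequality.

\begin{lemma}[Quartic dissipation]\label{lem:quartic}
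For every $\gamma>1$, we have $\mathcal Q_4\ge0$.
\end{lemma}

\begin{proof}
Put $\bar w=(u+v)/2$. Then
\[
A_{uu}=6(u^2+s),\qquad \av{B_{vv}}\ge6(s+\bar w^2),\qquad
A_{uz}+\av{B_{vz}}=6s'(u+\bar w).
\]
Since $(u^2+s)(s+\bar w^2)\ge s(u+\bar w)^2$, condition \eqref{eq:disc} follows from $s'^2\le4c^2s$.
\end{proof}

In degree six, the splitting is constrained. Take $u=0$ and let $|v|\to\infty$. The right-hand side of \eqref{eq:disc} grows like $v^4$, whereas a term $sv^4$ in $B$ would make the left-hand side grow like $v^6$. The term $s^{3/2}|v|^3$ in \eqref{eq:B} has the largest power of $|v|$ that may carry a $z$-dependent coefficient. With this choice, \eqref{eq:disc} reduces to the following elementary inequality.

\begin{lemma}[An inequality for averages]\label{lem:algebra}
Let $U\ge0$ and $V\in\R$, and let $\av\cdot$ denote the average over $w$ between $U$ and $V$. Put
\[
\mathsf a=U^4+30U^2-\frac{40}3U+\frac{32}3,\qquad
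\mathsf b=\frac45\av{w^4}+\frac83\av{|w|},\qquad Z=\av{w|w|},
\]
and $M_*=2U^3-2U^2+\frac{13}3U+2Z$. Then $\mathsf a\ge9$ and
\begin{equation}\label{eq:algebra}
\max\left\{2|Z|,\ \frac{13}3U,\ M_*\right\}\le\sqrt{\mathsf a\mathsf b}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Lower bounds for the averages.} We have
\begin{align*}
5\av{w^4}&=U^4+U^3V+U^2V^2+UV^3+V^4\\
&=\Bigl(V^2+\frac{UV}2\Bigr)^2+\frac34U^2\Bigl(V+\frac{2U}3\Bigr)^2+\frac23U^4.
\end{align*}
If $V\ge0$, then $\av{|w|}\ge U/2$. If $V<0$, then
\[
\av{|w|}=\frac{U^2+V^2}{2(U+|V|)}\ge\frac25U,
\]
because $5(U^2+V^2)-4U(U+|V|)=(U-2|V|)^2+V^2$. In all cases,
\begin{equation}\label{eq:blower}
\mathsf b\ge\frac8{75}U(U^3+10).
\end{equation}

Completing the square gives $\mathsf a\ge\frac{32}3-\frac{40}{27}>9$. Therefore
$4Z^2\le4\av{w^4}\le5\mathsf b\le\mathsf a\mathsf b$.
Also, $\mathsf a\ge(2\sqrt{320}-\frac{40}3)U\ge22U$ and $\mathsf b\ge U$, so that $\mathsf a\mathsf b\ge22U^2\ge(\frac{13}3U)^2$. It remains to bound $M_*$.

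\medskip\noindent\emph{The case $V\le0$.} The function $w|w|$ is increasing, so $Z$ is at most its value $U^2/3$ at $V=0$. Thus
\[
M_*\le\frac U3(6U^2-4U+13).
\]
By \eqref{eq:blower}, it suffices to show that the polynomial
\[
P(U)=8(3U^4+90U^2-40U+32)(U^3+10)-25U(6U^2-4U+13)^2
\]
is nonnegative for $U\ge0$. Expansion gives
\begin{align*}
P(U)={}&24U^7-180U^5+1120U^4-4044U^3+9800U^2-7425U+2560\\
={}&U^3(24U^4-180U^2+338)+U^2(1120U^2-4382U+4300)\\
&+(5500U^2-7425U+2560).
\end{align*}
The first bracket is a quadratic in $U^2$, and the other two are quadratics in $U$. Their discriminants are $-48$, $-62076$ and $-1189375$. Hence $P(U)>0$.

\medskip\noindent\emph{The case $V\ge0$.} Now $Z=(U^2+UV+V^2)/3$, and
\[
\av{w^4}-Z^2-\frac15(U^2-Z)^2=\frac1{15}V(U+V)(U-V)^2\ge0.
\]
Consequently,
\[
\mathsf b\ge\frac45Z^2+\frac4{25}(U^2-Z)^2+\frac43U.
\]
For every real $y$, we can write
\[
M_*=(2+y)Z+y(U^2-Z)+Ur,\qquad r=2U^2-(2+y)U+\frac{13}3.
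\]
The Cauchy--Schwarz inequality gives $M_*^2\le N\mathsf b$, where
\[
N=\frac54(2+y)^2+\frac{25}4y^2+\frac34Ur^2.
\]
If $U\le\frac56$, choose $y=-\frac13$. Then $0<r\le\frac{13}3$, so $N\le\frac{25}6+\frac{169}{12}U$ and
\[
\mathsf a-N\ge30U^2-\frac{329}{12}U+\frac{13}2>0.
\]
The last inequality holds because $(329/12)^2<752<780$.
If $U\ge\frac56$, choose $y=2U-2$. Then $r=\frac{13}3$, so $N=5U^2+25(U-1)^2+\frac{169}{12}U$ and
\[
\mathsf a-N=U^4+\frac{271}{12}U-\frac{43}3>0.
\]
In both cases $M_*^2\le\mathsf a\mathsf b$.
\end{proof}

\begin{proposition}[Sextic dissipation]\label{prop:sextic}
For $1<\gamma<\frac53$, we have $\mathcal Q_6\ge0$.
\end{proposition}

\begin{proof}
By \eqref{eq:eta} and \eqref{eq:B},
\begin{equation}\label{eq:A6}
A_6=\frac15u^6+15su^4-\frac{40}3s^{3/2}|u|^3+15m_4u^2+E_6.
\end{equation}
Condition \eqref{eq:disc} is unchanged under $(u,v)\mapsto(-u,-v)$, so assume $u\ge0$. Write $u=\sqrt s\,U$ and $v=\sqrt s\,V$, and use the notation of Lemma~\ref{lem:algebra}. Differentiation and the last inequality in \eqref{eq:coeff6} give
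\begin{gather*}
A_{uu}=6s^2\Bigl(U^4+30U^2-\frac{40}3U+\frac{5m_4}{s^2}\Bigr)\ge6s^2\mathsf a,
\qquad \av{B_{vv}}=30s^2\mathsf b,\\
A_{uz}+\av{B_{vz}}=30s's^{3/2}M,\qquad M=2U^3-2U^2+\lambda U+2Z.
\end{gather*}
By the definition of $\theta$, condition \eqref{eq:disc} follows from $|\theta M|\le\sqrt{\mathsf a\mathsf b}$.

Since $\theta\le1$ and $\theta\lambda\le\frac{13}3$, inequality \eqref{eq:algebra} yields
\[
\theta M\le\theta M_*+(1-\theta)\frac{13}3U\le\sqrt{\mathsf a\mathsf b}.
\]
Since $\lambda\ge\frac12$, we have $2U^2-2U+\lambda\ge0$. Hence
$\theta M\ge-2|Z|\ge-\sqrt{\mathsf a\mathsf b}$.
\end{proof}

\section{Moment estimates and two-sided bounds for the free volume}\label{sec:volume}

With the sign of the dissipation known, only the bounded remainder $R$ has to be estimated. In this section, the solution is defined on $[0,T)$ and belongs to $\mathcal X_\tau$ for every $\tau<T$. The constant $C_T$ depends only on $T,p,\mu$ and the initial data.

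\begin{proposition}[Moments of both velocities]\label{prop:moments}
We have
\begin{equation}\label{eq:moments}
\sup_{t<T}\int\bigl(u^2+v^2+E_2(z)+|u|^k+|v|^k+E_k(z)\bigr)\dd x\le C_T.
\end{equation}
If $p=Kz^{-\gamma}$, then $\mathcal L_j$ is nonincreasing for every even $j$ with $2\le j\le k$, and $C_T$ is independent of $T$.
\end{proposition}

\begin{proof}
First,
\begin{equation}\label{eq:coercive}
A_j(z,u)+B_j(z,v)\ge\frac15\bigl(|u|^j+|v|^j\bigr)+E_j(z).
\end{equation}
This is immediate for $j=2,4$. For $j=6$, use $15m_4\ge32s^2$. The three middle terms of \eqref{eq:A6} then have sum at least
\[
su^2\Bigl(15u^2-\frac{40}3\sqrt s\,|u|+32s\Bigr)\ge0.
\]

Next put $W=|u|+|v|$. The explicit formulas for $A_j,B_j$ and the bound $m_4\le Cs^2$ imply
\[
|u-v|\bigl(|\partial_uA_j(z,u)|+|\partial_vB_j(z,v)|\bigr)
\le C\bigl(W^j+s^{\frac{j-2}2}W^2\bigr)
\le C\bigl(W^2+W^j+E_j\bigr).
\]
The last step uses \eqref{eq:E} and Young's inequality. Add \eqref{eq:identity} for $j=2$ and $j=k$. By Lemma~\ref{lem:quartic}, Proposition~\ref{prop:sextic} and \eqref{eq:coercive},
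\[
(\mathcal L_2+\mathcal L_k)'\le C\|R\|_\infty(\mathcal L_2+\mathcal L_k).
\]
The initial value is finite by \eqref{eq:data}. Gronwall's inequality proves \eqref{eq:moments}. If $p=Kz^{-\gamma}$, then $R=0$, and \eqref{eq:identity} gives $\mathcal L_j'\le0$.
\end{proof}

\begin{remark}
For $p=Kz^{-\gamma}$, the monotonicity uses neither \eqref{eq:H2} nor \eqref{eq:H3}. It holds for every smooth positive $\mu$, including the classical constant viscosity and the shallow water viscosity. The bound \eqref{eq:moments} then depends on the viscosity only through $v|_{t=0}$.
\end{remark}

The moments of $u$ and $v$ control $\mu z_x$ in $L^k$. Combined with the bound for $E_k$, this confines $z$ to a compact interval.

\begin{proposition}[No total compression and no vacuum]\label{prop:volume}
Under \eqref{eq:H3}, we have $C_T^{-1}\le z\le C_T$ on $[0,T)\times\Omega$. If $p=Kz^{-\gamma}$, the constant is independent of $T$.
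\end{proposition}

\begin{proof}
Define the strictly increasing function
\[
\Psi(z)=\int_{\bar z}^z\mu(y)E_k(y)^{1-\frac1k}\dd y.
\]
By \eqref{eq:v}, H\"older's inequality and \eqref{eq:moments},
\[
\int|\Psi(z)_x|\dd x=\int E_k(z)^{1-\frac1k}|u-v|\dd x
\le\Bigl(\int E_k(z)\dd x\Bigr)^{1-\frac1k}\|u-v\|_k\le C_T.
\]
On $\R$, the function $\Psi(z)$ tends to zero at infinity. On $\T$, the mean of $z$ remains $\bar z$, so $\Psi(z)$ has a zero at each time. In either case, $|\Psi(z)|\le C_T$.

By \eqref{eq:E}, the integrand defining $\Psi$ is at least
$C^{-1}\mu(y)y^{-(k-1)(\gamma-1)/2}$ for small $y$. Thus \eqref{eq:H3} gives $\Psi(z)\to-\infty$ as $z\downarrow0$. For large $y$, \eqref{eq:H2} and \eqref{eq:E} bound the integrand below by $C^{-1}y^{-1/k}$. Thus $\Psi(z)\to\infty$ as $z\to\infty$. The two bounds follow by inverting $\Psi$. They are independent of $T$ whenever \eqref{eq:moments} is.
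\end{proof}

\section{Continuation and proof of the main theorem}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $[0,T)$ be the maximal interval of the solution given by Proposition~\ref{prop:local}, and suppose that $T<\infty$. By Proposition~\ref{prop:volume}, $z$ stays in a compact subset of $(0,\infty)$. On that set, $E_2(z)\ge C_T^{-1}(z-\bar z)^2$ and $\mu\ge C_T^{-1}$. Hence \eqref{eq:moments} and $z_x=(u-v)/\mu$ give
\begin{equation}\label{eq:low}
\sup_{t<T}\bigl(\|z-\bar z\|_{H^1}+\|u\|_2\bigr)\le C_T.
\end{equation}
Estimate \eqref{eq:H1est} now holds on $[0,T)$ with a fixed constant, so $\|u_x\|_2$ is bounded there. All the quantities that determine $t_*$ in Proposition~\ref{prop:local} are therefore bounded. Restarting at a time close to $T$ extends the solution past $T$, a contradiction. This proves global existence and \eqref{eq:bounds}. Uniqueness follows from local uniqueness.

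Suppose now that $p=Kz^{-\gamma}$. The constants in \eqref{eq:bounds}, \eqref{eq:low} and \eqref{eq:H1est} are then independent of time. Put $Y=\|u_x\|_2^2+\|z_x\|_2^2$. Identity \eqref{eq:identity} with $j=2$ gives $Y\in L^1(0,\infty)$. Also,
\[
\frac{\dd}{\dd t}\|z_x\|_2^2\le2\|z_x\|_2\|u_{xx}\|_2.
\]
Adding this to \eqref{eq:H1est} and absorbing $\|u_{xx}\|_2$ yields $Y'\le CY$. Therefore
\[
Y(t)\le e^C\int_{t-1}^tY(\tau)\dd\tau\longrightarrow0.
\]
Finally, apply $\|f\|_\infty^2\le2\|f\|_2\|f_x\|_2$ to $f=z-\bar z$ and $f=u$. On $\T$, this is valid because both functions have mean zero. Together with \eqref{eq:low}, it proves the asserted convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
Conditions \eqref{eq:H1} and \eqref{eq:H2} hold in all three cases. In (a) and (b), $\mu$ has a finite positive limit at zero, so \eqref{eq:H3} is equivalent to $(k-1)(\gamma-1)\ge2$. For $k=6$ this reads $\gamma\ge\frac75$, and for $k=4$ it reads $\gamma\ge\frac53$. By \eqref{eq:k}, it holds for every $\gamma\ge\frac75$. In (c), \eqref{eq:H3} is equivalent to $\alpha+\frac{k-1}2(\gamma-1)\ge0$. Theorem~\ref{thm:main} applies in each case.
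\end{proof}

\end{document}
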